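# A short proof that $\operatorname{ex}(n,C_{2k})\le 16\sqrt{k}\,n^{1+1/k}+50k^4n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** He proved that $\operatorname{ex}(n,C_{2k})\le(16\sqrt5\sqrt{k\log k}+o(1))\,n^{1+1/k}$. We give a short, self-contained proof of a stronger bound. It saves a factor $\sqrt{5\log k}$, has an error term linear in $n$, and holds for every $n$.

## 1. Introduction

Let $\operatorname{ex}(n,C_{2k})$ be the largest number of edges in an $n$-vertex graph with no cycle of length $2k$, where $k\ge2$. Bondy and Simonovits [1] proved that $\operatorname{ex}(n,C_{2k})=O(k\,n^{1+1/k})$. The coefficient of $n^{1+1/k}$ was reduced to $8(k-1)$ by Verstraëte [6], to $k-1$ by Pikhurko [5], and to $80\sqrt k\log k$ by Bukh and Jiang [2]. For large $k$, the best previous bound that I know of is the following.

**Theorem (He [4]).** *If $n\ge(20k)^{4k^3+2k^2}$, then*
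$$\operatorname{ex}(n,C_{2k})\le 16\sqrt5\sqrt{k\log k}\;n^{1+1/k}+8000k^4\,n^{1+(2k-1)/(2k^2)}.$$

There are other proofs of the bound $O_k(n^{1+1/k})$; see [3] for a recent one and further references. To my knowledge, only the argument of [2] and its refinement in [4] give a coefficient that is $o(k)$. We prove the following.

**Theorem 1.** *For all $k\ge2$ and $n\ge1$,*
$$\operatorname{ex}(n,C_{2k})\le 16\sqrt k\;n^{1+1/k}+50k^4n.$$

Since $5\log k>1$, this implies He's theorem in full. The order $\sqrt k$ is the one identified in [4] as the limit of breadth-first search arguments. Pikhurko's coefficient remains smaller for $k\le257$.

**What is borrowed.** The use of cycles with a chord between the levels of a breadth-first search tree comes from [1, 5, 6], and Lemma 3 is a variant of their argument. Bukh and Jiang [2] introduced the study of three consecutive levels, using paths that zigzag between the last two levels and periodically return to the first. The longest-path arguments are in the classical style of Dirac, Erdős–Gallai and Pósa.

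**What is new.** He's proof passes to an almost regular subgraph. It then runs a $\log k$-round iteration to find a three-layer subgraph with four prescribed minimum degrees. Finally, it embeds a "well-placed" cycle with a chord in that subgraph by a nested induction on families of paths.

We need none of these steps. Instead we delete a maximal family of disjoint short paths and look at one longest path in what remains (Lemma 4). A random split of one level makes well-placedness unnecessary. The proof uses no results from the papers cited above.

**Notation.** Fix $k\ge 2$. For disjoint vertex sets $P,Q$ in a graph $G$, we write $G[P,Q]$ for the bipartite graph formed by the edges between them, and $e(P,Q)$ for the number of these edges. The length of a path is its number of edges.

## 2. Fans

A *fan* consists of a path and a vertex outside it that is joined to three vertices of the path, these three being pairwise at distance at least $2k$ along the path.

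**Lemma 2.** *Let $H$ be a bipartite graph containing no fan.*

*(a) Let $P$ be a path, $v\notin P$ and $t\ge1$. A set of neighbours of $v$ on $P$ that are pairwise at distance at least $2t$ along $P$ has at most $2\lceil k/t\rceil$ elements. In particular, $v$ has at most $2k$ neighbours on $P$.*

*(b) Every subgraph of $H$ with $m$ vertices has at most $2km$ edges.*

*Proof.* (a) Let $q=\lceil k/t\rceil$. If the set had more than $2q$ elements, then its first, $(q+1)$st and $(2q+1)$st elements along $P$ would give a fan. Since $H$ is bipartite, the case $t=1$ applies to the set of all neighbours of $v$ on $P$.

(b) In any subgraph, an end of a longest path has all its neighbours on that path, so it has degree at most $2k$ by (a). Delete this vertex and repeat. ∎

**Lemma 3.** *Let $T$ be a rooted tree in a $C_{2k}$-free graph $G$. Let $U$ be a set of vertices of $T$, all at the same depth $i\le k-1$, and let $W$ be a set of vertices outside $T$. Then $G[U,W]$ contains no fan.*

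*Proof.* A fan contains two cycles $C,C'$, each of length greater than $2k$, whose intersection is a single edge $uw$ with $u\in U$ and $w\in W$. Let $U_0$ be the set of vertices of $U$ on $C\cup C'$, and let $r$ be their deepest common ancestor in $T$. It has depth $i-h$ for some $1\le h\le k-1$. For $x,y\in U_0$, write $x\sim y$ if they lie in the same component of $T-r$. By the choice of $r$, this equivalence relation has at least two classes.

Put $\ell=2k-2h$. If $x,y\in U_0$ are joined by a path of length $\ell$ in $C\cup C'$, then $x\sim y$. Otherwise the path from $x$ to $y$ in $T$, which has length $2h$ and whose interior avoids $U\cup W$, would complete a $C_{2k}$.

Label the vertices of $C$ and $C'$ cyclically as $c_j$ and $c'_j$, with $c_0=c'_0=u$ and $c_{-1}=c'_{-1}=w$. For even $s$ with $0\le s\le\ell-2$, we have
$$c_s\;\sim\; c_{s-\ell}\;\sim\; c'_{-s-2}\;\sim\; c'_{\ell-s-2}\;\sim\; c_{s+2}.$$
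The first and third steps follow arcs of length $\ell$ in $C$ and $C'$. The second and fourth follow the paths
$$c_{s-\ell},\dots,c_{-1}=c'_{-1},\dots,c'_{-s-2}\qquad\text{and}\qquad c'_{\ell-s-2},\dots,c'_0=c_0,\dots,c_{s+2},$$
which also have length $\ell$.

Hence $c_0\sim c_2\sim\dots\sim c_\ell$. Since also $c_j\sim c_{j+\ell}$ for every even $j$, all vertices of $U_0$ on $C$ are equivalent to $u$. By symmetry, so are those on $C'$. Thus there is only one class, a contradiction. ∎

## 3. The main lemma

**Lemma 4.** *Let $U,A,Z$ be disjoint sets, and let $H$ be a bipartite graph with parts $U$ and $A\cup Z$ that contains no fan. For $y\in U$, let $b(y)$ be the number of neighbours of $y$ in $A$, and give every edge at $y$ the weight $b(y)$. Then there is a set $S\subseteq U\cup Z$ with $|S|\le2k^3|A|$ such that*

*(i) $b(y)\le2k$ for all $y\in U\setminus S$;*

*(ii) the edges between $U\setminus S$ and $Z\setminus S$ have total weight at most $14k|Z|+4k^2|U|$.*

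*Proof.* For $1\le t\le k$, define a *$t$-link* to be a path in $H[U,Z]$ with $2t-1$ vertices, each of whose ends $y$ lies in $U$ and satisfies
$$b(y)>2\lceil k/t\rceil .$$
A *link* is a $t$-link for some such $t$. Take a maximal family of vertex-disjoint links, and let $S$ be the set of vertices they cover. Then $H-S$ contains no link. A $1$-link is a single vertex $y\in U$ with $b(y)>2k$, so (i) holds.

**The size of $S$.** It suffices to show that the family has at most $2k|A|$ $t$-links for each $t$, since then $|S|\le2k|A|\sum_{t=1}^k(2t-1)=2k^3|A|$.

Suppose this fails for some $t$, and consider only the $t$-links of the family. Say that $a\in A$ *touches* a link if it is adjacent to an end of that link. As long as some vertex of $A$ touches at most $2k$ remaining links, discard that vertex and those links. At most $2k|A|$ links are discarded, so some remain. Every vertex of $A$ touching a remaining link also remains, and it touches more than $2k$ remaining links.

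Take a longest path of the form $a_0P_1a_1P_2\cdots$, alternating between remaining vertices $a_j\in A$ and entire remaining links $P_j$. There are two cases.

- The path ends at a vertex $a\in A$. Then it contains every remaining link that $a$ touches, so $a$ has more than $2k$ neighbours on it.
- The path ends with a link, at a vertex $y$. Then it contains all $b(y)>2\lceil k/t\rceil$ neighbours of $y$ in $A$, and these are pairwise at distance at least $2t$ along it.

Both cases contradict Lemma 2(a).

**The weight outside $S$.** By Lemma 2(b), the edges of $H[U,Z]$ of weight at most $2$ have total weight at most $4k(|U|+|Z|)$. The other edges in (ii) lie in the graph $F$ induced by $Z\setminus S$ and the vertices $y\in U\setminus S$ with $b(y)\ge3$. Every path in $F$ has fewer than $k$ vertices in $U$, since otherwise it would contain a $k$-link.

Take any nonempty subgraph of $F$, and let $v$ be an end of a longest path in it. All neighbours of $v$ in this subgraph lie on the path. We bound the total weight of the edges at $v$ in this subgraph.

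If $v\in U$, then $v$ has fewer than $k$ neighbours, so by (i) this weight is at most $2k^2$.

If $v\in Z$, list its neighbours as $y_1,\dots,y_D$, where $b(y_1)\ge\dots\ge b(y_D)$. If $D\le1$, the weight is at most $2k$. If $D\ge2$, the edge from $v$ to its farthest neighbour along the path closes a cycle through all of $y_1,\dots,y_D$. One of the two arcs of this cycle from $y_1$ to $y_2$ contains $t\ge D/2$ vertices of $U$. We know that $t<k$ and that this arc is not a link. Therefore
$$b(y_2)\le2\lceil k/t\rceil\le 4k/t\le 8k/D,$$
and the weight at $v$ is at most $b(y_1)+(D-1)\,b(y_2)\le10k$.

Deleting such vertices $v$ one at a time shows that $F$ has total weight at most $10k|Z|+2k^2|U|$. Adding $4k(|U|+|Z|)$ gives (ii). ∎

## 4. Proof of Theorem 1

A $C_{2k}$-free graph with $n$ vertices and $m\ge1$ edges has a bipartite subgraph with at least $m/2$ edges. Repeatedly deleting vertices of degree less than $m/(2n)$ leaves a nonempty bipartite graph $G$ of minimum degree $\delta\ge m/(2n)$. It therefore suffices to prove that
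$$\delta\le 8\sqrt k\,n^{1/k}+25k^4. \tag{1}$$
We may assume that $\delta>25k^4$. Fix a breadth-first search tree from any vertex of $G$, with levels $L_0,L_1,\dots$, and put $L_{-1}=\emptyset$. Since $G$ is bipartite, all neighbours of a vertex in $L_i$ lie in $L_{i-1}\cup L_{i+1}$.

**Two levels.** Let $0\le i\le k-1$. Apply Lemma 3 to the tree cut off at depth $i$. With Lemma 2(b), this gives
$$e(P,Q)\le2k(|P|+|Q|)\qquad\text{for all }P\subseteq L_i,\ Q\subseteq L_{i+1}. \tag{2}$$
It follows by induction on $i$ that
$$e(L_i,L_{i+1})\ge(\delta-4k)|L_i|\qquad\text{and}\qquad \delta|L_i|\le3k|L_{i+1}|. \tag{3}$$
Indeed, $|L_{i-1}|\le|L_i|$ by induction, so $e(L_{i-1},L_i)\le4k|L_i|$ by (2); for $i=0$ this is trivial. This gives the first inequality. Combining it with (2) gives $(\delta-6k)|L_i|\le2k|L_{i+1}|$. The second inequality follows because $\delta-6k\ge2\delta/3$.

**Three levels.** Let $1\le i\le k-1$, and write $X,Y,Z$ for $L_{i-1},L_i,L_{i+1}$. Choose a uniformly random subset $A\subseteq X$, and let $U$ be the set of vertices of $Y$ whose parent is not in $A$. There are $e(X,Y)-|Y|$ non-tree edges between $X$ and $Y$, and each joins $A$ to $U$ with probability $1/4$. So we can fix $A$ such that
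$$4e(A,U)\ge e(X,Y)-|Y|\ge(\delta-4k)|X|-|Y|.$$

The tree paths from the root to the vertices of $U$ avoid $A\cup Z$. By Lemma 3, the graph $G[U,A\cup Z]$ contains no fan (trivially so if $U$ is empty). Let $b$ and $S$ be given by Lemma 4 for this graph. By (3) and $\delta>25k^4$,
$$|X|+|S|\le3k^3|X|\le|Y|. \tag{4}$$
We estimate
$$M=e(A,U\setminus S)=\sum_{y\in U\setminus S}b(y)$$
from both sides.

By (2) and (4), we have $e(X,S\cap Y)\le6k^4|X|$. Hence
$$4M\ge4e(A,U)-24k^4|X|\ge(\delta-25k^4)|X|-|Y|. \tag{5}$$

For the upper bound, give every edge of $G$ at a vertex $y\in U\setminus S$ the weight $b(y)$. The total weight is at least $\delta M$. By Lemma 4(ii), the edges going to $Z\setminus S$ have total weight at most $14k|Z|+4k^2|Y|$. The other edges go to $X$ or to $S\cap Z$. By (2) and (4), their number is at most
$$2k(|X|+|Y|)+2k(|Y|+|S|)\le6k|Y|,$$
and each has weight at most $2k$ by Lemma 4(i). Hence
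$$\delta M\le14k|Z|+16k^2|Y|. \tag{6}$$

Now combine (5) and (6), and use $64k^2\le\delta$ and $\delta|Y|\le3k|Z|$:
$$\delta(\delta-25k^4)|X|\;\le\;56k|Z|+(64k^2+\delta)|Y|\;\le\;62k|Z|. \tag{7}$$

**Conclusion.** Put $\rho=(\delta-25k^4)/(8\sqrt k)$. By (7), we have $|L_{i+1}|\ge\rho^2|L_{i-1}|$ for $1\le i\le k-1$. Since $|L_0|=1$ and $|L_1|\ge\delta\ge\rho$, it follows that $n\ge|L_k|\ge\rho^k$. This is (1), and the theorem is proved. ∎
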